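# Free points of interior multiheight can accumulate

Claude

*Autonomous unpublished manuscript*

> *Abstract.* Peyre has asked whether the exceptional set in Manin's conjecture can be replaced by two conditions on a rational point: that it be free, and that its multiheight lie deep inside the dual of the effective cone. We show that the answer is no. We construct a smooth rational Fano variety over $\mathbb Q$ on which the points satisfying both conditions exceed the predicted number by a factor of at least a constant times $\log B$. This persists when the freeness is required to be arbitrarily close to its maximal value. Powers of the variety give any power of $\log B$.
>
> The same variety has curve classes, in the interior of the cone of nef curves, which are represented by arbitrarily many families of very free rational curves.

## 1. Introduction

Manin's conjecture [FMT89] predicts the number of rational points of bounded height on a Fano variety, once an exceptional set has been discarded. This set can be Zariski dense [BT96, LR19]. It is now expected to be thin, and Lehmann, Sengupta and Tanimoto [LST22] describe a candidate in terms of subvarieties and covers. One would prefer a test which can be applied to a single point. Peyre has proposed two.

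- **Freeness** [Pey17]. The tangent space at a rational point $P$ is a Euclidean lattice. The freeness $l(P)\in[0,1]$ compares its smallest slope with its average slope, and one discards the points where $l(P)$ is small. Positive results are known for hypersurfaces of low degree [BS19] and for Grassmannians [BHW22].
- **All the heights** [Pey21, §4]. The logarithmic heights of $P$ for all line bundles form a vector $\mathbf h(P)\in\operatorname{Pic}(X)^\vee_{\mathbb R}$. One counts the points with $\mathbf h(P)$ near $(\log B)u$, where $u$ lies in the *interior* of the dual $\operatorname{Eff}(X)^\vee$ of the effective cone.

Neither test suffices alone. The second removes nothing in Picard rank one. Sawin [Saw20] showed that the first fails on $\operatorname{Hilb}^2\mathbb P^n$, where the points coming from the double cover are too numerous and too free. However, the multiheights of those points concentrate along the boundary of $\operatorname{Eff}(X)^\vee$, so that example leaves open the combination of the two tests.

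To state the combined version, let $D\subset \operatorname{Pic}(X)^\vee_{\mathbb R}$ be a compact polyhedron and $X^\circ\subset X$ a dense open subset. Put
$$N_\varepsilon(X^\circ,D,u;B)=\#\{P\in X^\circ(\mathbb Q)\mid \mathbf h(P)\in D+(\log B)u,\ \ l(P)>\varepsilon\}.$$
Peyre asks the following for a class of varieties containing the rational Fano varieties [Pey21, §6].

**Question.** *Let $u$ be in the interior of $\operatorname{Eff}(X)^\vee$, and let $\varepsilon>0$ be small or slowly decreasing with $B$. Is $N_\varepsilon(X,D,u;B)$ asymptotic to an explicit constant times $B^{\langle -K_X,u\rangle}$?*

We show that even the order of magnitude can be wrong.

**Theorem A.** *There is a smooth rational Fano variety $X$ over $\mathbb Q$, of dimension $20$ and with $\operatorname{Pic}X=\operatorname{Pic}X_{\overline{\mathbb Q}}\cong\mathbb Z^4$, with the following property. Fix any heights and any adelic metric on $X$, and let $D$ contain a sufficiently large ball about $0$. For every $\varepsilon<1$ there is a non-empty open cone $\mathcal U_\varepsilon\subset\operatorname{Eff}(X)^\vee$ such that*
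$$N_\varepsilon(X^\circ,D,u;B)\gg B^{\langle -K_X,u\rangle}\log B\qquad(B\to\infty)$$
*for all $u\in\mathcal U_\varepsilon$ and all dense open $X^\circ\subset X$.*

*On $X^k$, in the direction $(u,\dots,u)$, the excess is at least a constant times $(\log B)^k$.*

Since $l(P)\le 1$ always, no fixed cutoff for the freeness repairs the formula. The points we construct lie in a thin set, so there is no conflict with the thin set form of Manin's conjecture.

The theorem has a geometric counterpart. Lehmann and Tanimoto [LT19] explained how accumulating covers produce extra components of spaces of rational curves. In our example these components contain very free curves, and they occur throughout an open cone.

**Theorem B.** *There is a non-empty open cone $\mathcal C\subset \operatorname{Eff}(X)^\vee$ and a prime divisor $E\subset X$, positive on $\mathcal C$, with the following property. For every integral class $\beta\in\mathcal C$, the scheme $\operatorname{Mor}_\beta(\mathbb P^1,X_{\mathbb C})$ has at least $E\cdot\beta+1$ irreducible components containing very free curves.*

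The idea behind the example is classical. In a very skew plane lattice, the shortest vector divides every binary cubic form of moderate size. As a result, reducible cubics are as numerous as irreducible ones [Dav51, Shi72]; see [SSSW21] for a modern treatment.

Geometrically, one passes to the triple cover on which a root is marked. A curve can avoid the ramification divisor of this cover and still meet the branch divisor, because the two unmarked roots may collide. This cannot happen for a double cover, and it moves the accumulation into the interior of the cone. We then blow up a subvariety over which the cover is reducible, and this produces the logarithm.

## 2. A Fano variety of cubics

### 2.1. The variety

Everything in this subsection is defined over $\mathbb Z$. Let $U$ be the tautological subbundle on $\operatorname{Gr}=\operatorname{Gr}(2,9)$. Writing $\mathbb P$ for the bundle of lines, set
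$$W=\mathbb P(\operatorname{Sym}^3U)\times_{\operatorname{Gr}}\mathbb P(U\oplus U).$$
A point of $W$ is a plane $U$, a cubic $f\in\operatorname{Sym}^3U$ up to scale, and a pair $(s_1,s_2)$ of vectors of $U$ up to common scale. The relative dimension is $14+3+3=20$.

Let $H_1=\det U^\vee$, and let $H_2,H_3$ be the classes $\mathcal O(1)$ of the two projective bundles. These are the hyperplane classes for a closed embedding of $W$ in a product of three projective spaces. Since $\det\operatorname{Sym}^3U=-6H_1$ and $\det(U\oplus U)=-2H_1$, we have
$$-K_W=H_1+4H_2+4H_3 .$$

For $s\in U$, the map $s\wedge-\colon U\to\Lambda^2U$ induces a map $\operatorname{Sym}^3U\to(\Lambda^2U)^{\otimes3}$, which we write as $f\mapsto f[s]$. For $s\neq0$, we have $f[s]=0$ exactly when $s$ divides $f$. Let $\Sigma\subset W$ be defined by the ideal $I_\Sigma$ generated by
$$s_1\wedge s_2\qquad\text{and the coefficients of }\ f[\lambda_1s_1+\lambda_2s_2]\ \text{ as a cubic in }\lambda_1,\lambda_2. \tag{1}$$
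Thus $\Sigma$ is the locus where $s_1,s_2$ span a line and this line divides $f$.

Where $s_1\ne0$, complete it to a local basis $s_1,s'$ of $U$, and write $s_2=\alpha s_1+\beta s'$. Then $I_\Sigma=(\beta,\gamma)$, where $\gamma$ is the coefficient of $s'^3$ in $f$. The same holds with the indices exchanged. Hence $\Sigma$ is smooth of codimension $2$. It is a $\mathbb P^2$-bundle over $\mathbb P(U)\times\mathbb P^1$.

**Definition 2.1.** Let $X$ be the blow-up of $W$ along $\Sigma$, and let $E$ be the exceptional divisor.

The scheme $X$ is smooth and projective over $\mathbb Z$. Its generic fiber is rational, and the geometric Picard group has basis $H_1,H_2,H_3,E$. We use this basis to identify $\operatorname{Pic}(X)^\vee_{\mathbb R}$ with $\mathbb R^4$.

In the chart with coordinate $\tau=\beta/\gamma$, we have $\gamma\,d\tau=d\beta-\tau\,d\gamma$, and similarly in the other chart. Therefore
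$$\Omega_X(-E)\subset\Omega_W|_X\subset\Omega_X. \tag{2}$$

**Proposition 2.2.** *The variety $X_{\mathbb Q}$ is Fano.*

*Proof.* The generators (1) are sections of $2H_3-H_1$ and of $H_2+3H_3-3H_1$. The $H_i$ are globally generated, so $I_\Sigma(H_2+3H_3)$ is globally generated. It follows that $X$ embeds in some $W\times\mathbb P^N$, with the hyperplane class of $\mathbb P^N$ restricting to $H_2+3H_3-E$. Thus
$$-K_X=(H_2+3H_3-E)+(H_1+3H_2+H_3)$$
is the restriction of an ample class. ∎

### 2.2. Marking a root

Consider $\mathbb A^{23}$ with coordinates
$$z=(z_1,\dots,z_{23})=(v,w,c,x,y)\in\mathbb A^9\times\mathbb A^9\times\mathbb A^1\times\mathbb A^2\times\mathbb A^2 .$$
Let $T$ be the open subscheme where $v\wedge w\neq0$ and $(x,y)\ne0$. Define $\varphi\colon T\to W$ over $\mathbb Z$ by
$$U=\langle v,w\rangle,\qquad f=v(w^2+cv^2),\qquad s_i=x_iv+y_iw .$$
This map is invariant under the action of $\mathbb G_m^3$ whose characters $\chi_i\in\mathbb Z^3$ are listed below. Given real numbers $(a,b,r)$, we let $d_i=\chi_i\cdot(a,b,r)$.

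| block | $v$ | $w$ | $c$ | $x$ | $y$ |
|---|---|---|---|---|---|
| size | $9$ | $9$ | $1$ | $2$ | $2$ |
| $\chi_i$ | $(1,0,0)$ | $(0,1,0)$ | $(-2,2,0)$ | $(-1,0,1)$ | $(0,-1,1)$ |
| $d_i$ | $a$ | $b$ | $2(b-a)$ | $r-a$ | $r-b$ |

For these degrees, $v\wedge w$, $f$ and $(s_1,s_2)$ are homogeneous of degrees $a+b$, $a+2b$ and $r$. Put
$$u(a,b,r,\eta)=(a+b,\ a+2b,\ r,\ \eta)\in\operatorname{Pic}(X)^\vee_{\mathbb R}.$$
This is a unimodular change of coordinates. With $|d|=\sum d_i=5a+9b+4r$, we have
$$\langle-K_X,u(a,b,r,\eta)\rangle=|d|-\eta. \tag{3}$$

**Lemma 2.3.** *The map $\varphi$ is smooth over $\mathbb Q$.*

*Proof.* The map is $\operatorname{GL}_9$-equivariant, so we may fix the plane $U$. Varying $(x,y)$ gives all tangent directions to $\mathbb P(U\oplus U)$ and leaves $f$ unchanged. Now differentiate $f$ along $c\mapsto c+t$, $w\mapsto w+tv$, $w\mapsto w+tw$ and $v\mapsto v+tw$. The results are $v^3$, $2v^2w$, $2vw^2$ and $w^3+3cv^2w$, which span $\operatorname{Sym}^3U$. ∎

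The next lemma shows that the intersection with $\Sigma$ factors into two parts. The freedom to distribute it between these parts drives both theorems.

**Lemma 2.4.** *Let $R$ be a ring and $z\in T(R)$. Suppose that $y=gy'$ and $x=\kappa y'+ty''$, where $y',y''$ is a basis of $R^2$ and $g,\kappa,t\in R$. Then the pullback of $I_\Sigma$ along $\varphi(z)$ is the ideal*
$$g\cdot(t,\ \kappa^2+cg^2).$$

*Proof.* Trivialize $\Lambda^2U$ by $v\wedge w$. Then $s_1\wedge s_2=x_1y_2-x_2y_1$, which is $gt$ up to a unit. Write $\ell_x=\lambda_1x_1+\lambda_2x_2$, and similarly $\ell_y$ and $\ell_{y'}$. Then
$$f[\lambda_1s_1+\lambda_2s_2]=-\ell_y(\ell_x^2+c\,\ell_y^2)\equiv-g(\kappa^2+cg^2)\,\ell_{y'}^3\pmod{gt}.$$
The coefficients of $\ell_{y'}^3$ generate the unit ideal, and the result follows. ∎

## 3. Rational curves

In this section we work over $\mathbb C$. Let
$$\mathcal C=\{u(a,b,r,\eta)\mid 0<\eta<\min_id_i\}.$$
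This is a non-empty open cone.

**Proposition 3.1.** *Let $\beta=u(a,b,r,\eta)\in\mathcal C$ be integral, and write $\eta=\eta_1+\eta_2$ with integers $\eta_j\ge0$. There is a very free curve $C\colon\mathbb P^1\to X$ of class $\beta$, given by binary forms $z_i$ of degrees $d_i$, with these properties:*

1. *the form $c$ is not a square;*
2. *exactly $\eta_1$ points of $C^*E$, counted with multiplicity, satisfy $y=0$.*

*Proof.* Choose $v,w$ general, so that $v\wedge w$ vanishes nowhere on $\mathbb P^1$. Choose coprime non-zero forms $g_1,g_2$ of degrees $\eta_1,\eta_2$, and put
$$y=g_1y',\qquad x=g_2x',\qquad c=g_2c'.$$
The entries of $y'$, $x'$ and $c'$ have positive degree. Choose $y'$ with no common zero. Then choose $x'$ so that $x'\wedge y'$ is non-zero and coprime to $g_1$. The vector $(x,y)$ now vanishes nowhere. By the torus invariance of $\varphi$, we obtain a map $\mathbb P^1\to W$ of degrees $a+b$, $a+2b$ and $r$ with respect to the $H_i$.

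Locally on $\mathbb P^1$, write $x'=\kappa'y'+t'y''$. By Lemma 2.4, the pullback of $I_\Sigma$ is
$$g_1g_2\cdot(t',\ g_2\kappa'^2+c'g_1^2).$$
The zeros of $t'$ are those of $x'\wedge y'$, and $g_1$ does not vanish there. For general $c'$, the ideal is therefore $(g_1g_2)$, and $c$ is not a square. So the map lifts to a curve $C$ in $X$ of class $\beta$ satisfying (1) and (2).

By Lemma 2.3, $C^*T_W$ is a quotient of $\bigoplus\mathcal O(d_i)$. Since $\eta<\min d_i$, the bundle $C^*T_W(-\eta)$ is ample. By the inclusions in §2.1, it is a subsheaf of full rank of $C^*T_X$. Hence $C^*T_X$ is ample. ∎

A very free curve has non-negative degree on every effective divisor [Kol96, II.3]. Since $\mathcal C$ is open, we obtain:

**Corollary 3.2.** *The cone $\mathcal C$ lies in the interior of $\operatorname{Eff}(X)^\vee$.*

*Proof of Theorem B.* We show that the curves of Proposition 3.1 with different values of $\eta_1$ lie on different components.

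Let $Y\to X$ be the étale map parametrizing the lines in $U$ which are simple factors of $f$. Over $E$, the line spanned by $s_1,s_2$ is a factor of $f$. Let $E_1$ be the part of the preimage of $E$ in $Y$ where this line equals the marked one. Since the marked root is simple, $E_1$ is open and closed in that preimage.

Each of our curves lifts to $Y$ by marking $v$. The lift has degree $\eta_1$ on $E_1$, by property (2).

The map $\operatorname{Mor}(\mathbb P^1,Y)\to\operatorname{Mor}(\mathbb P^1,X)$ is étale, by the infinitesimal lifting criterion. So the curves admitting a lift of degree $j$ on $E_1$ form an open set $O_j$.

Suppose that two of our curves, with $\eta_1=j$ and $\eta_1=j'\neq j$, lie on one irreducible component. A general member of this component lies in $O_j\cap O_{j'}$, and so has two different lifts. Its cubic then splits over $\mathbb C(\mathbb P^1)$. Thus its discriminant, a binary form of degree $2(b-a)$, is a square.

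Being a square is a closed condition, so it holds for every member of the component. But the discriminant of $v(w^2+cv^2)$ is $-4c$, which contradicts property (1). ∎

## 4. Rational points

### 4.1. Background

We recall the definition of freeness from [Pey17]. Fix a Riemannian metric on $X(\mathbb R)$. A point $P\in X(\mathbb Q)$ extends to $X(\mathbb Z)$, and so $L_P=P^*\Omega_{X/\mathbb Z}$ is a Euclidean lattice of rank $20$. The number $h(P)=\log\operatorname{covol}L_P$ is an anticanonical height. The smallest slope of the tangent lattice is
$$\mu_{\min}(P)=\min_{0\ne L\subset L_P}\frac{\log\operatorname{covol}L}{\operatorname{rk}L}.$$
The freeness is $l(P)=20\,\mu_{\min}(P)/h(P)$ if $\mu_{\min}(P)>0$, and is $0$ otherwise. Minkowski's first theorem gives
$$\mu_{\min}(P)\ \ge\ \min_{0\neq\xi\in L_P}\log\|\xi\|-O(1). \tag{4}$$
Other choices of heights and adelic metric change $\mathbf h$, $h$ and $\mu_{\min}$ by bounded functions. This does not affect Theorem A.

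Let $\mathcal B\subset\mathbb R^{23}$ be the box in which $w_9,y_2\in[5,6]$ and all other coordinates lie in $[1,2]$. On this box,
$$v_1w_9-v_9w_1>0\qquad\text{and}\qquad x_1y_2-x_2y_1>0.$$
So $\varphi(\mathcal B)$ is a compact subset of $(W\setminus\Sigma)(\mathbb R)=(X\setminus E)(\mathbb R)$.

From now on we fix $(a,b,r,\eta)$ satisfying
$$0<2\eta<\min_i d_i, \tag{$*$}$$
and we write $u=u(a,b,r,\eta)$. Implied constants may depend on these parameters unless stated otherwise. Let
$$Z(B)=\{z\in\mathbb Z^{23}\mid (z_iB^{-d_i})_i\in\mathcal B\}.$$
By torus invariance, $\varphi(Z(B))\subset\varphi(\mathcal B)$.

An element $z\in Z(B)$ lies in $T(\mathbb Z)$ exactly when $v\wedge w$ and $(x,y)$ are primitive. In that case, let $P_z\in X(\mathbb Q)$ be the point over $\varphi(z)$. Let $e(z)>0$ generate the pullback of $I_\Sigma$ to $\mathbb Z$. Put
$$Z'(B)=\{z\in Z(B)\cap T(\mathbb Z)\mid B^\eta\le e(z)\le2B^\eta\}.$$

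**Lemma 4.1.** *The map $z\mapsto P_z$ is injective on $Z'(B)$, and $\mathbf h(P_z)=(\log B)u+O(1)$. The implied constant is independent of $u$.*

*Proof.* The vectors $v\wedge w$, $f$ and $(s_1,s_2)$ are primitive in $\Lambda^2\mathbb Z^9$, $\operatorname{Sym}^3\mathbb Z^9$ and $\mathbb Z^{18}$. By homogeneity and compactness, their norms are $\asymp B^{a+b}$, $B^{a+2b}$ and $B^r$. This computes the heights for $H_1,H_2,H_3$.

For $E$, the finite places contribute $\log e(z)$. The real place contributes $O(1)$, because $\varphi(\mathcal B)$ is compact and misses $\Sigma$.

The point $P_z$ determines the lattice $\mathbb Zv+\mathbb Zw$, and it determines $f$ and $(s_1,s_2)$ up to sign. Since $c>0$, the only real linear factor of $f$ is $v$. So $\pm v$ and $w^2+cv^2$ are determined. Replacing $w$ by $\pm w+kv$ with $k\ne0$ would create a $vw$ term, so $\pm w$ and $c$ are determined. Positivity of the coordinates fixes all signs, and hence $x$ and $y$. ∎

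### 4.2. Counting

**Proposition 4.2.** *We have $\#Z'(B)\gg B^{|d|-\eta}\log B$.*

*Proof.* By Lemma 2.4, $e(z)$ depends only on $(c,x,y)$. So we can count the pairs $(v,w)$ separately.

*Step 1: the pair $(v,w)$.* There are $\gg B^{9a}$ primitive vectors $v$ in the allowed range. Fix one. If $v\wedge w$ is not primitive, then for some prime $p$, the vector $w$ lies in one of $p$ residue classes modulo $p$. Such a prime divides $v_1w_9-v_9w_1\neq0$, so $p\ll B^{a+b}$.

The primes $p\le B^{b/2}$ exclude a proportion at most $(1+o(1))\sum_pp^{-8}$ of the vectors $w$. The remaining primes exclude
$$\ll\sum_{B^{b/2}<p\ll B^{a+b}}p\,(B^b/p+1)^9=o(B^{9b})$$
vectors, since $a<b$. This leaves $\gg B^{9a+9b}$ pairs.

*Step 2: the vector $y$.* Fix coprime positive integers $e_1,e_2$ with $B^\eta\le e_1e_2\le 2B^\eta$. The estimates below are uniform in $e_1$, $e_2$ and $y$. By $(*)$, there are $\gg B^{2(r-b)}e_1^{-2}$ allowed vectors $y=e_1y'$ with $y'$ primitive. Fix one, complete $y'$ to a basis $y',y''$ of $\mathbb Z^2$, and write $x=\kappa y'+ty''$.

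*Step 3: the pair $(x,c)$.* Put $N=B^{2(r-a)+2(b-a)}$. For $n$ coprime to $e_1$, let $\Omega_n$ be the set of allowed $(x,c)$ such that $n$ divides both $t$ and $\kappa^2+ce_1^2$. This condition selects $n$ of the $n^3$ residue classes modulo $n$. By $(*)$,
$$\#\Omega_n=(1+o(1))\,N/n^2\qquad\text{for }n\le2B^{2\eta}.$$

Call an element of $\Omega_{e_2}$ *bad at* the prime $p$ in either of the following cases:

- $p\mid e_1$ and $x\equiv0\pmod p$;
- $p\nmid e_1$ and $(x,c)\in\Omega_{pe_2}$.

If $p\mid e_1$ or $p\le B^\eta$, then the number of elements bad at $p$ is $(1+o(1))N/(pe_2)^2$.

For the other primes, note that $t=\pm(x_1y_2-x_2y_1)/e_1$ is non-zero and bounded by a power of $B$. So it has $O(1)$ prime factors exceeding $B^\eta$. There are $\ll B^{2(r-a)}/e_2$ vectors $x$ with $e_2\mid t$. Given $x$ and $p$, badness determines $c$ modulo $pe_2$. These primes therefore account for
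$$\ll\frac{B^{2(r-a)}}{e_2}\left(\frac{B^{2(b-a)}}{B^\eta e_2}+1\right)=o(N/e_2^2)$$
elements. Since $\sum_pp^{-2}<1/2$, there are $\gg N/e_2^2$ elements of $\Omega_{e_2}$ which are bad at no prime.

For such an element, $(x,y)$ is primitive. A prime dividing $e_1$, $t$ and $\kappa^2+ce_1^2$ would divide $x$, so there is no such prime. Hence $\gcd(t,\kappa^2+ce_1^2)=e_2$, and Lemma 2.4 gives $e(z)=e_1e_2$.

*Step 4: summation.* Each pair $(e_1,e_2)$ has produced $\gg B^{|d|}(e_1e_2)^{-2}\gg B^{|d|-2\eta}$ elements of $Z'(B)$. Different pairs produce different elements, because $e_1=\gcd(y_1,y_2)$ and $e_1e_2=e(z)$.

The number of coprime pairs with product at most $M$ is asymptotic to $6\pi^{-2}M\log M$. So there are $\gg B^\eta\log B$ pairs, and the result follows. ∎

### 4.3. Freeness

We bound the number of points of small freeness by counting pairs consisting of a point and a short vector, in the spirit of [BS19]. The estimate reduces to a combinatorial semistability property of the characters $\chi_i$.

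Let $\mu=18/17$. Let $d_i^0$ be the degrees attached to $(a,b,r)=(1,1,1+\tfrac34\mu)$. On the five blocks they are $1$, $1$, $0$, $\tfrac34\mu$ and $\tfrac34\mu$, and their sum is $20\mu$. For $S\subset\{1,\dots,23\}$, let $\operatorname{rk}S$ be the rank of $\{\chi_i\}_{i\in S}$.

**Lemma 4.3.** *For every $S$, we have $\sum_{i\in S}d_i^0\ge\mu\,(|S|-\operatorname{rk}S)$.*

*Proof.* We must show that $\sum_{i\in S}(\mu-d^0_i)\le\mu\operatorname{rk}S$. Every summand is non-negative. The sum over the block $c$ is $\mu$, and the sum over each of the other four blocks is $\mu/2$.

No two of the five characters are proportional, and any four of them have rank $3$. So a set of rank $1$ meets one block, and its sum is at most $\mu$. A set of rank $2$ meets at most three blocks, and its sum is at most $2\mu$. The sum over all five blocks is $3\mu$. ∎

Fix $0<\theta<1/2$, and assume from now on that
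$$|d_i-d_i^0|<\theta/100\quad\text{for all }i. \tag{$**$}$$
Conditions $(*)$ and $(**)$ define a non-empty open set of parameters $(a,b,r,\eta)$. Applied to the block $c$, they give $\eta<\theta/200$.

Call $z\in Z(B)$ **unbalanced** if there is a non-zero $n\in\mathbb Z^{23}$ such that
$$\sum_in_i\chi_i=0,\qquad\text{and}\qquad z_i\mid n_i,\quad |n_i|\le B^{\mu-\theta}\quad\text{for all }i.$$

**Lemma 4.4.** *The number of unbalanced elements of $Z(B)$ is $O(B^{|d|-\theta/2})$.*

*Proof.* Fix the support $S$ of $n$. Then $n$ lies in a fixed linear space of dimension $k=|S|-\operatorname{rk}S$, and $k\ge1$. So there are $O(B^{(\mu-\theta)k})$ choices of $n$.

Given $n$, the divisor bound leaves $B^{o(1)}$ choices for the $z_i$ with $i\in S$. Each other $z_i$ has $O(B^{d_i})$ choices. By Lemma 4.3 and $(**)$, the total exponent is at most
$$(\mu-\theta)k+|d|-\sum_{i\in S}d_i+o(1)\ \le\ |d|-\theta+\tfrac{23}{100}\theta+o(1).$$
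This is less than $|d|-\theta/2$ for large $B$. ∎

**Proposition 4.5.** *If $z\in Z'(B)$ is not unbalanced, then*
$$\mu_{\min}(P_z)\ge(\mu-\theta-\eta)\log B-O(1).$$

*Proof.* Let $0\neq\xi\in L_{P_z}$. By (2), $e(z)\xi$ is an integral cotangent vector to $W$ at $\varphi(z)$. Since $\varphi$ is defined over $\mathbb Z$ and $z\in T(\mathbb Z)$, its pullback has the form $\sum\xi_i\,dz_i$ with $\xi_i\in\mathbb Z$.

Put $n_i=z_i\xi_i$. The vector $n$ is non-zero, by Lemma 2.3 and because no $z_i$ vanishes. The pullback kills the tangent space to the torus orbit, which says that $\sum n_i\chi_i=0$. As $z$ is not unbalanced, some $|n_i|$ exceeds $B^{\mu-\theta}$.

On the other hand, $n_i$ is the value of $e(z)\xi$ on the tangent vector $d\varphi_z(z_i\,\partial/\partial z_i)$. The vector fields $z_i\,\partial/\partial z_i$ are torus invariant, so this tangent vector can be computed at a point of the compact box $\mathcal B$. Its length is therefore bounded. Thus
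$$B^{\mu-\theta}<|n_i|\ll e(z)\|\xi\|\ll B^\eta\|\xi\|,$$
and (4) completes the proof. ∎

*Proof of Theorem A.* The variety is that of Definition 2.1, which is Fano by Proposition 2.2. Given $\varepsilon<1$, choose $\theta$ so small that
$$\frac{20(\mu-2\theta)}{20\mu+\theta}>\varepsilon .$$
Let $\mathcal U_\varepsilon$ consist of the positive multiples of the vectors $u(a,b,r,\eta)$ satisfying $(*)$ and $(**)$. It is a non-empty open subcone of $\mathcal C$, so it lies in the interior of $\operatorname{Eff}(X)^\vee$ by Corollary 3.2. Rescaling $u$ amounts to replacing $B$ by a power of $B$. We may therefore assume that $u$ itself satisfies $(*)$ and $(**)$.

We remove two sets from $Z'(B)$.

- The unbalanced elements number $O(B^{|d|-\theta/2})$, by Lemma 4.4.
- The elements with $P_z\notin X^\circ$ lie on a fixed hypersurface of $\mathbb A^{23}$, since $\varphi$ is dominant. They number $O(B^{|d|-\min d_i})$.

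Both bounds are $o(B^{|d|-\eta})$. By Proposition 4.2 and (3), there remain $\gg B^{\langle-K_X,u\rangle}\log B$ elements. By Lemma 4.1, they give distinct points of $X^\circ(\mathbb Q)$ with $\mathbf h(P_z)\in D+(\log B)u$.

These points satisfy $h(P_z)\le(20\mu+\theta)\log B+O(1)$. Proposition 4.5 now gives
$$l(P_z)\ge\frac{20(\mu-2\theta)}{20\mu+\theta}-o(1),$$
which exceeds $\varepsilon$ for large $B$.

Finally, $X^k$ is a smooth rational Fano variety, and we consider $k$-tuples of the points just constructed. For the product metric, anticanonical heights add. The cotangent lattice is the orthogonal sum of those of the factors, so it obeys the same lower bound on short vectors. Hence the same bound on the freeness holds, and the number of tuples is $\gg B^{k\langle-K_X,u\rangle}(\log B)^k$. ∎
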